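\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\hh}{\hat{\mathbf{h}}}
\newcommand{\HH}{\hat{\mathbf{H}}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\mathrm{Tr}}

\title{The Diversity-Multiplexing Tradeoff of Slow-Fading MISO Broadcast Channels with Imperfect CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diversity-multiplexing tradeoff of the $K$-user Rayleigh broadcast channel with $N\ge K$ transmit antennas is studied when the transmitter has only a channel estimate with error variance $\mathrm{SNR}^{-\alpha}$. Each user has its own multiplexing gain and diversity order. A layered transceiver is proposed, and its tradeoff region is found in closed form. Under a long-term power constraint, the transceiver is optimal throughout the degrees-of-freedom region of rate splitting. Under a short-term constraint, it is optimal whenever the multiplexing gains sum to at most one. In all remaining cases, each constraint on a sum of $s$ multiplexing gains is tight to within $\sqrt{6s}$. The last result rests on a new converse that holds for every block length even though the estimation error is constant over the codeword, a setting outside the aligned-images method. As a consequence, at multiplexing gain $r$ per user, all users keep the single-user diversity order $N(1-r)$ if and only if $\alpha\ge r$. This is exact for $r\le 1/(K+1)$, and it holds up to $O(K^{-1/2})$ in $\alpha$ for every $r$. Thus, the accuracy needed for full diversity is set by the data rate and not by the SNR.
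\end{abstract}

\section{Introduction}

{\em The multiple-input single-output (MISO) broadcast channel (BC)} describes a base station that serves several single-antenna users at once. With perfect channel state information at the transmitter (CSIT), its capacity region is known \cite{WSS}. Low-latency traffic raises two further difficulties. A packet sees only one fading state, so its reliability is governed by outage. Moreover, the transmitter must act on an estimate of that state. The natural measure of performance is then the {\em diversity-multiplexing tradeoff (DMT)} \cite{ZT} as a function of the quality of the estimate.

With perfect CSIT, the DMT of particular precoders was computed in \cite{Mroueh,Mehana}, and the dual multiple-access channel was solved in \cite{TVZ}. Seo, Sung and Jafarkhani \cite{SSJ} combined user grouping, zero forcing and superposition coding to give every user the full diversity order $N$ at fixed rates. They listed the optimal DMT as an open problem. They also observed in simulation that their scheme has an outage floor when the CSIT error variance is fixed, and they left open how fast the error must decay for full diversity.

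With imperfect CSIT, two lines of work are relevant. For a single user, power control on a noisy estimate is known to increase diversity \cite{KC,ZG}. For several users, most results concern degrees of freedom (DoF), i.e., the endpoint of zero diversity. If the error variance is $\mathrm{SNR}^{-\alpha}$, rate splitting achieves $1+(K-1)\alpha$ sum DoF \cite{JC,PC}. Davoodi and Jafar \cite{DJ} proved this optimal, settling a conjecture from \cite{LSW}. Their aligned-images argument requires the channel coefficients at different times to have a bounded joint density, so it does not cover slow fading. For constant channels, the available tool is the finite-state compound bound \cite{WSK}. With generic states that model has $NK/(N+K-1)$ DoF however many states are allowed \cite{GJW,MA}, which is about $K/2$ or more. We are not aware of an earlier characterization of the multiuser DMT under imperfect CSIT.

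This paper studies that tradeoff, with a separate multiplexing gain and diversity order for each user. Its contributions are as follows.

\noindent $\bullet$ We propose a layered transceiver that uses uncoded constellations and a finite block length, and we find its DMT region in closed form under both short-term and long-term power constraints.

\noindent $\bullet$ We prove a sum-rate bound for slow fading that holds for every estimate and every block length (Proposition \ref{pro:probe}). It shows that the sum DoF are at most $1+(K-1)\alpha+\sqrt{6(1-\alpha)K}$. Hence the value $\alpha$ per user is asymptotically optimal also when the error does not vary in time.

\noindent $\bullet$ We determine the optimal DMT exactly under a long-term constraint on the whole DoF region of rate splitting (Theorem \ref{th:LT}). Under a short-term constraint, we determine it exactly when the multiplexing gains sum to at most one (Theorem \ref{th:ST}). Elsewhere, for $0<\alpha<1$, we do not determine it exactly, but each constraint on $s$ users is tight to within $\sqrt{6(1-\alpha)s}$.

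\noindent $\bullet$ We answer the CSIT question of \cite{SSJ}. Full diversity at multiplexing gain $r$ calls for an error variance of about $\mathrm{SNR}^{-r}$ (Corollary \ref{cor:ST}). At fixed rates, the error need not decay at all.

{\em Notations:} Bold letters denote vectors and matrices, $(\cdot)^H$ is the conjugate transpose, and $\|\cdot\|$ is the Euclidean or spectral norm. Logarithms are to base two. We write $f\doteq P^a$ if $\log f/\log P\to a$ as $P\to\infty$. The letter $S$ always denotes a nonempty set of users, and
\[
s:=|S|,\qquad r_S:=\sum_{k\in S}r_k,\qquad d_S:=\min_{k\in S}d_k .
\]

\section{The Channel Model and Preliminaries}

\subsection{The Channel Model}

The transmitter has $N$ antennas and serves $K$ single-antenna users, where $2\le K\le N$. User $k$ receives
\begin{equation}
y_k[t]=\vv h_k^H\vv x[t]+z_k[t],\qquad t=1,\dots,n,
\end{equation}
with independent $\CN(0,1)$ noise samples. The channel is constant over the block and is given by
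\begin{equation}
\vv h_k=\hh_k+\sigma\vv e_k,\qquad \sigma^2=P^{-\alpha},\qquad \alpha\in[0,1],
\end{equation}
where all $\hh_k$ and $\vv e_k$ are independent $\CN(\vv 0,\vv I_N)$ vectors and $P$ is the SNR. The transmitter knows $\HH=[\hh_1,\dots,\hh_K]$. User $k$ knows $\HH$ and $\vv h_k$.

The messages $W_1,\dots,W_K$ are independent and uniform, and their rates $R_k$ do not depend on $\HH$. The codeword is a function of the messages and $\HH$. Let $p(\HH)=\frac1n\sum_t\Ebb[\|\vv x[t]\|^2\mid\HH]$. The {\em short-term} power constraint is $p(\HH)\le P$ for every $\HH$, and the {\em long-term} constraint is $\Ebb\,p(\HH)\le P$. We denote the error probability of User $k$ given $\HH$ by $\eps_k(\HH)$, and its mean by $P_{e,k}$.

\subsection{Preliminaries: Diversity, Multiplexing and Wishart Matrices}

A pair $(\vv r,\vv d)$ of vectors with positive entries is {\em achievable} if there are codes, one for each $P$ and of arbitrary block lengths, such that for every $k$
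\[
\liminf_{P\to\infty}\frac{R_k}{\log P}\ge r_k,\qquad
\liminf_{P\to\infty}\frac{-\log P_{e,k}}{\log P}\ge d_k .
\]
Let $d_{s,N}(x)$ be the Zheng--Tse curve, which joins the points $(j,(s-j)(N-j))$, $j=0,\dots,s$, by line segments. Let $\HH_S$ consist of the columns of $\HH$ in $S$, and put $\vv G_S=\HH_S^H\HH_S$.

\begin{lemma}[\cite{ZT}]\label{lem:W}
(a) For $0<x<s$, $\Pr\{\log\det(\vv I+\gamma\vv G_S)<x\log\gamma\}\doteq\gamma^{-d_{s,N}(x)}$ as $\gamma\to\infty$.

(b) Let $\lambda_1\ge\dots\ge\lambda_s$ be the eigenvalues of $\vv G_S$, and let $0\le a_1\le\dots\le a_s$. Then the probability that $\lambda_i\le P^{-a_i}$ for all $i$ is at least a constant times $P^{-\sum_i(N+s-2i+1)a_i}$. The eigenvectors are isotropic and independent of the eigenvalues.
\end{lemma}

Part (b) follows by integrating the Wishart density, which is proportional to $\prod_i\lambda_i^{N-s}e^{-\lambda_i}\prod_{i<j}(\lambda_i-\lambda_j)^2$, over $\lambda_i\in4^{-i}P^{-a_i}[1,2]$.

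Our results are expressed through the function
\begin{equation}\label{eq:D}
D_s(x)=\begin{cases}
sN\alpha+N(1-\alpha-x), & 0\le x\le1-\alpha,\\[2pt]
\alpha\, d_{s,N}\!\left(\frac{x-1+\alpha}{\alpha}\right), & 1-\alpha<x\le 1+(s-1)\alpha,
\end{cases}
\end{equation}
with $D_s(x)=0$ for larger $x$. It is continuous, and strictly decreasing while positive. Its corner points are $(1-\alpha+j\alpha,\ \alpha(s-j)(N-j))$, $j=0,\dots,s$. Note that $D_1(x)=N(1-x)$ for $x\le 1$ and every $\alpha$. We write $M_s$ for the inverse of $D_s$ on $(0,D_s(0)]$, an interval that contains $(0,N]$.

\section{The Layered Transceiver Architecture}\label{sec:arch}

An estimate can fail in two ways. It can be ill-conditioned, so that the users are hard to separate. It can also be so small for some user that it says nothing about that user's channel. The architecture below handles the first case by nonlinear precoding and the second by transmit diversity. Its components are standard. Common and private layers were used in \cite{JC,PC}, and combined with dirty paper coding in \cite{MC}. The precoder is of Tomlinson--Harashima type \cite{THP}, and the space-time code is the delay-diversity (Toeplitz) code \cite{Toep}.

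Fix a small $\eps>0$, and number the users so that $d_1\ge\dots\ge d_K$. Given $\HH$, the transmitter chooses a set $\mathcal U$ of users to serve and a power exponent $\theta\ge0$. It then proceeds as follows.

{\em A.1 (User Classification):} User $k$ is {\em weak} if $\|\hh_k\|^2<\sigma^2P^\eps$, and {\em strong} otherwise. Let $\mathcal F$ be the set of weak users. For every $S$,
\begin{equation}\label{eq:weak}
\Pr\{S\subset\mathcal F\}\le P^{-sN(\alpha-\eps)} .
\end{equation}

{\em A.2 (Common Layers):} The messages of the weak users in $\mathcal U$, and parts of the messages of the strong users in $\mathcal U$, are superposed in one hierarchical constellation of power about $P^{1+\theta}$. The weak users take the top layers, in the order of their indices.

{\em A.3 (Private Layer):} The rest of the strong users' messages is precoded on the estimate with power about $P^\alpha$. Its leakage through the estimation error is then at the noise level.

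The transmitted signal is the sum of the common and private signals.

\subsection{The Common Layers}

Suppose that layer $i$ has multiplexing gain $b_i>0$, and let $\ell_i=b_1+\dots+b_i$. Put
\begin{equation}\label{eq:levels}
Q_i=\lceil P^{b_i/2}\rceil,\qquad A_i=6^{-i}P^{(1+\theta-\eps-\ell_i)/2}.
\end{equation}
The real and imaginary parts of a common symbol each have the form $\sum_iA_iq_i$, with digits $q_i\in\{0,\dots,Q_i-1\}$. Since $Q_iA_i\le A_{i-1}/3$, two such numbers that differ in one of the first $i$ digits are at least $A_i/2$ apart.

A block carries $m$ common symbols $u_1,\dots,u_m$ in $n=m+N-1$ channel uses. Antenna $i$ sends the sequence $\vv u$ delayed by $i-1$. User $k$ therefore receives the convolution of $\vv u$ with the conjugate of $\vv h_k$. A convolution of two nonzero sequences is nonzero, so by compactness there is $c_m>0$ such that
\begin{equation}\label{eq:conv}
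\|\vv h*\vv u\|\ge c_m\|\vv h\|\,\|\vv u\|\quad\text{for all }\vv h\in\mathbb C^N,\ \vv u\in\mathbb C^m .
\end{equation}

\subsection{The Private Layer and the Corresponding Rates}

Choose an order for the set $V$ of strong users in $\mathcal U$. Write $\vv G_V+\sigma^2\vv I=\vv C\vv C^H$, where $\vv C$ is lower triangular with positive diagonal. In one channel use the private signal is
\[
\vv x_p=\HH_V\vv C^{-H}\vv a .
\]
The entries $a_k$ are chosen one after another in the centered square of side $P^{(\alpha-\eps)/2}$. Each is chosen so that $(\vv C\vv a)_k$ equals the data symbol of User $k$ modulo $\Delta_k:=C_{kk}P^{(\alpha-\eps)/2}$ in both real dimensions. The data symbol takes $\max\{1,\lfloor\Delta_kP^{-\eps}\rfloor\}$ equally spaced values modulo $\Delta_k$ in each real dimension. Different channel uses may use different orders.

The rates of this layer are described by
\begin{equation}
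\rho(S):=\frac{\log\det(\vv I+P^\alpha\vv G_S)}{\log P},\qquad\rho(\emptyset):=0 .
\end{equation}

\begin{proposition}\label{pro:ach}
Fix $\vv r$ and $\eps>0$. There is a block length $n$ such that the following holds for all large $P$. Suppose that $\|\hh_k\|^2\le P^\eps$ for all $k$, that $\theta\ge0$, and that
\begin{equation}\label{eq:feas}
r_S\le1-\alpha+\theta+\rho(S)-8K\eps\qquad\text{for every }S\subset\mathcal U .
\end{equation}
Then the architecture serves each $k\in\mathcal U$ at rate at least $r_k\log P$, with power at most $P^{1+\theta-\eps/2}$. A strong user has $\eps_k(\HH)\le\exp(-P^{\eps/2})$. A weak user has
\begin{equation}\label{eq:weakerr}
\eps_k(\HH)\le\exp(-P^{\eps/2})+P^{-N(1-\alpha+\theta-r_{S_k}-8K\eps)},
\end{equation}
where $S_k=\{i\in\mathcal U\cap\mathcal F:i\le k\}$.
\end{proposition}

{\em Proof:} See Appendix A.

\section{Sum-Rate Bounds for Slow Fading}\label{sec:conv}

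In this section we fix $\HH$, a set $S$ and an arbitrary code. We abbreviate $p=p(\HH)$ and $\eps_k=\eps_k(\HH)$.

\subsection{A Virtual Receiver}

Suppose that the estimates lie, up to the error level, in a $j$-dimensional space. Then one receiver with $j$ antennas can imitate all the users. This is a quantitative form of the statistical-equivalence argument of \cite{CS}.

\begin{proposition}\label{pro:virt}
Let $\hat{\vv B}\in\mathbb C^{N\times j}$, $0<\nu\le\sigma/\sqrt2$ and $c_0>0$. Suppose that for each $k\in S$ there is $\vv q_k\in\mathbb C^j$ with $c_0\le\|\vv q_k\|\le1$ and $\|\hh_k-\hat{\vv B}\vv q_k\|\le\sigma$. Then
\[
(1-\eta)\sum_{k\in S}R_k\le1+\log\det\big(\vv I+p(\hat{\vv B}^H\hat{\vv B}+N\nu^2\vv I)\big),\qquad
\eta:=e^2\Big(\frac{\sigma}{c_0\nu}\Big)^{2N}\sum_{k\in S}\eps_k .
\]
\end{proposition}

{\em Proof:} See Appendix B.

\subsection{A Bound from Random Probes}

Proposition \ref{pro:virt} charges a full degree of freedom for each dimension of the estimate. The next bound charges only $\alpha$, which is what the private layer achieves.

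\begin{proposition}\label{pro:probe}
For every block length and every integer $L\ge1$,
\begin{align}
\sum_{k\in S}(1-\eps_k)R_k\le{}&\log\det(\vv I+\sigma^{-2}\vv G_S)+\Big(\frac{L+1}2+\frac{2s}L\Big)\log(1+\sigma^2p)\nonumber\\
&+\frac1L\sum_{k\in S}\log(1+p\|\hh_k\|^2)+s\log12 .\label{eq:probe}
\end{align}
\end{proposition}

{\em Proof:} See Appendix D.

The idea is as follows. The signal that leaks to a user through its estimation error is a random linear combination of the antenna signals. A genie gives all users the same few independent combinations of this kind, which we call {\em probes}. Their cost does not grow with the number of users. After a suitable number of probes, one more probe changes the posterior distribution of the codeword very little. Conditioning on a random number of observations in this way is the pinning idea of \cite{Mont}; see also \cite{RP}. It then remains to show that the leakage has almost the entropy of Gaussian noise with the same posterior covariance. No central limit theorem is available, because the block length is arbitrary. We use the following inequality instead.

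\begin{lemma}\label{lem:mix}
Let $\vv A$ be a random positive definite matrix with finitely many values, and let $\boldsymbol\zeta$ be distributed as $\CN(\vv0,\vv A)$ given $\vv A$. Put $\boldsymbol\Sigma=\Ebb\vv A$ and $\boldsymbol\tau=\Ebb[\vv A\mid\boldsymbol\zeta]$. Then
\[
h(\boldsymbol\zeta)\ge\log\det(\pi e\boldsymbol\Sigma)-2\big(\log\det\boldsymbol\Sigma-\Ebb\log\det\boldsymbol\tau\big).
\]
\end{lemma}

{\em Proof:} See Appendix C. The proof adapts the optimal transport argument that Serre \cite{Serre} used for divergence-free positive tensors.

\section{Outage Analysis and The Diversity-Multiplexing Tradeoff}

We now state the main results. Define
\begin{equation}
\Gamma(s,j):=\min\Big\{(j-1)(1-\alpha),\ \sqrt{6(1-\alpha)s}\Big\}.
\end{equation}

\subsection{The Short-Term Power Constraint}

\begin{theorem}\label{th:ST}
Under the short-term power constraint, achievability requires $d_k\le N$ for all $k$. For such $\vv d$, the following hold.

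(a) The pair $(\vv r,\vv d)$ is achievable if $r_S<M_s(d_S)$ for every $S$.

(b) If $(\vv r,\vv d)$ is achievable, then for every $S$
\begin{equation}\label{eq:STconv}
r_S\le M_s(d_S)+\Gamma(s,j_S),
\end{equation}
where $j_S$ is the least integer $j\ge1$ with $d_S>\alpha(s-j)(N-j)$.

In particular, suppose that $\sum_kr_k\le1$ or that $\alpha\in\{0,1\}$. Then, up to its boundary, the optimal region is
\begin{equation}\label{eq:STregion}
\min_{k\in S}d_k\le D_{|S|}(r_S)\qquad\text{for every }S .
\end{equation}
\end{theorem}

\begin{IEEEproof}
{\em i) Achievability:} Take $\theta=0$. If some $\|\hh_k\|^2$ exceeds $P^\eps$, nothing is sent. The probability of this event decays faster than any power of $P$.

Call $S$ {\em overloaded} if it violates the inequality in \eqref{eq:feas}. Drop the user with the largest index in each overloaded set, and let $\mathcal U$ consist of the remaining users. No subset of $\mathcal U$ is overloaded, so Proposition \ref{pro:ach} applies. Apart from events of negligible probability, User $k$ can fail in two ways. Each involves a set $S$ whose largest index is $k$, so that $d_S=d_k$.

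First, $S$ may be overloaded, which means $\rho(S)<r_S+8K\eps-1+\alpha$. This is impossible if the right-hand side is not positive. For $\alpha=0$ and small $\eps$ that is always the case, since $r_S<1$. Otherwise, Lemma \ref{lem:W}(a) with $\gamma=P^\alpha$ shows that the event has exponent $D_s(r_S+8K\eps)$.

Second, User $k$ may be weak with $S_k=S$ and make a decoding error. By \eqref{eq:weak} and \eqref{eq:weakerr}, this event has exponent at least
\[
sN\alpha+N\max\{1-\alpha-r_S,0\}-O(\eps)\ge D_s(r_S)-O(\eps).
\]
Since $D_s(r_S)>d_S$, both exponents exceed $d_k$ when $\eps$ is small. A union bound over $S$ proves (a).

{\em ii) Converse:} Let $(\vv r,\vv d)$ be achievable, and let $\mathcal A$ be a set of estimates. By Markov's inequality, $\mathcal A$ contains an $\HH$ with
\begin{equation}\label{eq:markov}
\sum_{k\in S}\eps_k(\HH)\le\frac{P^{-d_S+o(1)}}{\Pr(\mathcal A)},\qquad p(\HH)\le\frac{3P}{\Pr(\mathcal A)} .
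\end{equation}
This uses only the long-term constraint. In the present theorem we also have $p(\HH)\le P$. We use two choices of $\mathcal A$.

{\em Small estimates.} Let $\mathcal A=\{\|\hh_k\|\le\sigma\text{ for all }k\in S\}$, so that $\Pr(\mathcal A)\doteq P^{-sN\alpha}$. Fix $g\ge\alpha$. Apply Proposition \ref{pro:virt} with $j=1$, $\hat{\vv B}=\vv0$, $\vv q_k=1$ and $\nu^2=P^{-g}/2$. If $d_S>sN\alpha+N(g-\alpha)$, then $\eta\to0$ by \eqref{eq:markov}. Hence
\begin{equation}\label{eq:small}
d_S>sN\alpha+N(g-\alpha)\quad\Longrightarrow\quad
(1-o(1))\sum_{k\in S}R_k\le1+\log\big(1+Np(\HH)P^{-g}\big).
\end{equation}
Taking $s=1$ and $g=1$ shows that $d_k\le N$, because $r_k>0$. Taking $g=1-x$ shows, for $0\le x\le1-\alpha$, that $d_S>D_s(x)$ implies $r_S\le x$. If $M_s(d_S)<1-\alpha$, we let $x$ decrease to $M_s(d_S)$ and obtain \eqref{eq:STconv}.

{\em Ill-conditioned estimates.} Now suppose that $M_s(d_S)\ge1-\alpha$, which forces $\alpha>0$. Put $j=j_S$. Every $x$ slightly larger than $M_s(d_S)$ can be written as $x=1-\alpha+j\alpha-\beta$ with $\beta\in[0,\alpha]$. For such $x$,
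\[
d_S>D_s(x)=\alpha(s-j)(N-j)+\beta(N+s-2j+1).
\]
Write the singular value decomposition as $\HH_S=\vv U\boldsymbol\Lambda^{1/2}\vv V^H$. Let $\vv q_k$ consist of the first $j$ entries of the column of $\vv V^H$ that belongs to User $k$. Define $\mathcal A$ by
\begin{equation}\label{eq:A}
\lambda_1\le1,\qquad\lambda_j\le P^{-\beta},\qquad\lambda_i\le\sigma^2\ \ (i>j),\qquad\|\vv q_k\|\ge c_0\ \ (k\in S).
\end{equation}
For a small constant $c_0$, Lemma \ref{lem:W}(b) shows that $\Pr(\mathcal A)$ is at least a constant times $P^{-D_s(x)}$. By \eqref{eq:markov}, we can choose $\HH\in\mathcal A$ so that $\sum_{k\in S}\eps_k(\HH)\to0$.

Let $\hat{\vv B}$ consist of the first $j$ columns of $\vv U\boldsymbol\Lambda^{1/2}$. Then $\|\hh_k-\hat{\vv B}\vv q_k\|\le\sigma$. Proposition \ref{pro:virt} with $\nu=\sigma/\sqrt2$ gives
\begin{equation}\label{eq:c1}
r_S\le j-\beta=x+(j-1)(1-\alpha).
\end{equation}
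On $\mathcal A$ we also have $\|\hh_k\|\le1$ for $k\in S$ and $\log\det(\vv I+\sigma^{-2}\vv G_S)\le(j\alpha-\beta)\log P+s$. Proposition \ref{pro:probe} therefore gives
\[
r_S\le x+\frac{(1-\alpha)(L-1)}2+\frac{(3-2\alpha)s}L .
\]
For $\alpha<1$, take $L=\lceil\sqrt{6s/(1-\alpha)}\,\rceil$ to get
\begin{equation}\label{eq:c2}
r_S\le x+\sqrt{6(1-\alpha)s}.
\end{equation}
For $\alpha=1$, \eqref{eq:c2} is the same as \eqref{eq:c1}. Letting $x$ decrease to $M_s(d_S)$ proves (b).

{\em iii) Exactness:} If $\alpha=1$, then $\Gamma=0$. If $\alpha=0$, then $j_S=1$, and again $\Gamma=0$. Finally, suppose that $r_S\le1$ and $r_S>M_s(d_S)$. Then $d_S>D_s(1)=\alpha(s-1)(N-1)$. Hence $j_S=1$, and \eqref{eq:STconv} is violated.
\end{IEEEproof}

For $\alpha=1$, \eqref{eq:STregion} with equal $d_k$ is the multiple-access tradeoff of \cite{TVZ}, as uplink-downlink duality suggests. For $\alpha=0$, it is the tradeoff of time sharing. We claim no novelty for these two endpoints.

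Next, let $d^*(r)$ be the supremum of the diversity orders that all users can achieve together at a common multiplexing gain $r$. We put $d^*(r)=0$ if there is none.

\begin{corollary}\label{cor:ST}
Under the short-term power constraint, the following hold for $0<r<1$.

(a) If $r\le1/K$, then $d^*(r)=\min_{1\le s\le K}D_s(sr)$.

(b) If $r\le1/(K+1)$, then $d^*(r)=N(1-r)$ if and only if $\alpha\ge r$.

(c) For every $r$,
\[
d^*(r)=\begin{cases}N(1-r),& r\le\alpha-\sqrt{2/(N-1)},\\[2pt] 0,& r>\alpha+(1+\sqrt{6K})/K .\end{cases}
\]
\end{corollary}

\begin{IEEEproof}
Part (a) is \eqref{eq:STregion}. The constraint for $s=1$ always gives $d^*(r)\le N(1-r)$. By Theorem \ref{th:ST}(a), equality holds if $D_s(sr)\ge N(1-r)$ for $s=2,\dots,K$. When $sr\le1-\alpha$, we have $D_s(sr)=N(1-r)+N(s-1)(\alpha-r)$. In that range, the condition is the same as $\alpha\ge r$.

For (b), first let $\alpha<r$. Then $2r\le1-r<1-\alpha$, so the condition fails for $s=2$, and (a) applies. Now let $\alpha\ge r$ and $sr>1-\alpha$. Since $sr\le1$,
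\[
D_s(sr)=sN(1-sr)+(s-1)(N-1)(sr-1+\alpha)\ge sN(1-sr).
\]
This is at least $N(1-r)$, because $(s+1)r\le1$.

For (c), put $\xi=\alpha-r$ and $\delta=1-r+(s-1)\xi$. Suppose that $\xi\ge\sqrt{2/(N-1)}$ and $sr>1-\alpha$. By convexity, $d_{s,N}(y)\ge(s-y)(N-y)$. Using this and $\xi\le1$, we get
\[
D_s(sr)\ge\delta(N-s+\delta)\ge(1-r)(N-s)+(s-1)(N-1)\xi^2\ge N(1-r).
\]
The second case follows from \eqref{eq:STconv} with $s=K$, since $M_K\le1+(K-1)\alpha$.
\end{IEEEproof}

Part (c) describes the whole tradeoff of a large system. Below $r=\alpha$, each user is as reliable as if it were alone and the CSIT were perfect. Above $r=\alpha$, no positive diversity order is possible. The transition has width $O(K^{-1/2})$.

Since $P^{-r}=2^{-R}$, the threshold $\alpha=r$ means that the error variance must be of order $2^{-R}$. For fixed rates, taking $r$ arbitrarily small shows that every diversity order below $N$ is achievable even with $\alpha=0$. The floor observed in \cite{SSJ} is therefore a property of the scheme and not of the channel.

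\subsection{The Long-Term Power Constraint}

Under a long-term constraint, the transmitter can spend more power on rare estimates. Let
\[
\mathcal D:=\{\vv r: r_S<1+(s-1)\alpha\text{ for every }S\}.
\]
Up to its boundary, this is the DoF region of rate splitting \cite{PC}.

\begin{theorem}\label{th:LT}
Under the long-term power constraint, let $\vv r\in\mathcal D$. Then $(\vv r,\vv d)$ is achievable only if
\begin{equation}\label{eq:LT}
\min_{k\in S}d_k\le N\big(1-\alpha+(N+1)|S|\alpha-r_S\big)\qquad\text{for every }S,
\end{equation}
and it is achievable if all these inequalities are strict. Moreover, every achievable pair, whether or not $\vv r\in\mathcal D$, satisfies
\begin{equation}\label{eq:dof}
r_S\le1+(s-1)\alpha+\Gamma(s,s)\qquad\text{for every }S .
\end{equation}
\end{theorem}

\begin{IEEEproof}
{\em i) Achievability:} For $\alpha=0$, Theorem \ref{th:ST}(a) suffices, so let $0<\eps<\alpha$. As before, nothing is sent if some $\|\hh_k\|^2$ exceeds $P^\eps$. Otherwise, serve all users. Let $V$ be the set of strong users, and define $\theta$ by
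\[
P^\theta=P^{N(\alpha-\eps)|\mathcal F|}\max\Big\{1,\frac1{\det(\vv G_V+\sigma^2\vv I)}\Big\}.
\]

We first check the power constraint. For a fixed set $V$, we have $\det(\vv G_V+\sigma^2\vv I)\ge\prod_i(\xi_i+\sigma^2)$. Here $\xi_i$ is the squared distance of the $i$-th column of $\HH_V$ from the span of the earlier columns. The $\xi_i$ are independent Gamma variables of shape $N-i+1\ge1$, so the mean of $1/\det(\vv G_V+\sigma^2\vv I)$ is $O(\log^KP)$. Now sum over the possible sets $\mathcal F$, using \eqref{eq:weak} and the independence of the columns. This gives $\Ebb P^\theta=O(\log^KP)$. Hence $\Ebb P^{1+\theta-\eps/2}\le P$ for large $P$.

Next we check \eqref{eq:feas}. Let $T=S\cap V$. By Fischer's inequality,
\[
\det(\vv G_V+\sigma^2\vv I)\le(2P^\eps)^K\det(\vv G_T+\sigma^2\vv I).
\]
Therefore
\[
\theta+\rho(S)\ge\theta+\rho(T)\ge N(\alpha-\eps)|\mathcal F|+|T|\alpha-O(\eps)\ge s\alpha-O(\eps).
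\]
Since $\vv r\in\mathcal D$, \eqref{eq:feas} holds for small $\eps$.

By Proposition \ref{pro:ach}, only the errors of weak users matter. If $S_k=S$, then $d_S=d_k$ and $\theta\ge sN(\alpha-\eps)$. By \eqref{eq:weak} and \eqref{eq:weakerr}, the exponent of this error event is at least
\[
sN\alpha+N(1-\alpha+sN\alpha-r_S)-O(\eps).
\]
For small $\eps$, this exceeds $d_k$ when \eqref{eq:LT} is strict.

{\em ii) Converse:} Suppose that $\vv r\in\mathcal D$ and that \eqref{eq:LT} fails for $S$. Choose $g$ slightly larger than $1+sN\alpha-r_S$. Then $g\ge\alpha$ and $d_S>sN\alpha+N(g-\alpha)$. For the small estimates in the proof of Theorem \ref{th:ST}, \eqref{eq:markov} gives $p(\HH)\le P^{1+sN\alpha+o(1)}$. Then \eqref{eq:small} yields $r_S\le\max\{1+sN\alpha-g,0\}<r_S$, a contradiction.

For \eqref{eq:dof}, use the event \eqref{eq:A} with $j=s$ and $\beta=0$. Its probability is bounded away from zero, so \eqref{eq:markov} gives an estimate with vanishing errors and $p(\HH)=O(P)$. The derivations of \eqref{eq:c1} and \eqref{eq:c2} then apply with $x=1+(s-1)\alpha$.
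\end{IEEEproof}

\begin{corollary}\label{cor:LT}
Under the long-term power constraint, for $0<r<(1+(K-1)\alpha)/K$,
\[
d^*(r)=N\min\big\{1+N\alpha-r,\ \ 1-\alpha+(N+1)K\alpha-Kr\big\}.
\]
If $\alpha\ge1/(KN+1)$, the first term is the minimum on this whole range.
\end{corollary}

\begin{IEEEproof}
The right-hand side of \eqref{eq:LT} is affine in $s$, so only $s=1$ and $s=K$ matter. The first term is the minimum exactly when $r\le(N+1)\alpha$. This holds on the whole range if $\alpha\ge1/(KN+1)$.
\end{IEEEproof}

The first term is the single-user tradeoff with power control (cf.\ \cite{KC,ZG}). Thus, once $\alpha\ge1/(KN+1)$, interference costs no diversity at any multiplexing gain in this range.

\section{Numerical Examples}

Table \ref{tab} evaluates Corollaries \ref{cor:ST}(a) and \ref{cor:LT} for $N=K=4$, the main simulation setting of \cite{SSJ}. The entries are exact optimal values computed from the formulas, not simulation results. The single-user values with perfect CSIT and no power control are $4(1-r)$, i.e., $3.6$, $3.2$ and $3$.

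\begin{table}[h]
\centering
\caption{Optimal diversity order $d^*(r)$ for $N=K=4$}\label{tab}
\begin{tabular}{c|ccc|ccc}
\hline
&\multicolumn{3}{c|}{Short-term constraint}&\multicolumn{3}{c}{Long-term constraint}\\
$\alpha$&$r=0.1$&$r=0.2$&$r=0.25$&$r=0.1$&$r=0.2$&$r=0.25$\\ \hline
0.1&3.6&2&0.9&5.2&4.8&4.6\\
0.25&3.6&3.2&2.25&7.6&7.2&7\\
0.5&3.6&3.2&3&11.6&11.2&11\\ \hline
\end{tabular}
\end{table}

Proposition \ref{pro:probe} matters in larger systems. For $N=K=256$ and $\alpha=1/2$, rate splitting achieves a sum multiplexing gain of $128.5$. The virtual receiver gives only the trivial bound $256$, while \eqref{eq:dof} gives less than $156.3$.

\section{Conclusion}

We have studied the DMT of the slow-fading MISO BC with noisy CSIT. A layered transceiver is optimal on the DoF region of rate splitting under a long-term power constraint. It is also optimal up to sum multiplexing gain one under a short-term constraint. Elsewhere, each constraint on $s$ users is tight to within $O(\sqrt s)$. This identifies $2^{-R}$ as the order of the error variance needed for full diversity.

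The term $\Gamma$ is the part of the problem that remains open. It is small per user in large systems, but not for a few users. Removing it from \eqref{eq:dof} would extend the theorem of \cite{DJ} to errors that are constant over the codeword, and we cannot do this even for $K=2$. Other open directions are unequal CSIT qualities and receivers with several antennas.

\section*{Appendix A: Proof of Proposition \ref{pro:ach}}

Constants in $O(\cdot)$ may depend on $n$, $N$ and $K$, but not on $P$, $\theta$ or $\HH$.

{\em Step 1: Splitting the rates.} Put $r_k'=r_k+5\eps$. The function $\rho$ is normalized, monotone and submodular, so it defines a polymatroid on the set $V$ of strong served users. By \cite{Edm}, this polymatroid contains a vector $\vv r^p$ with $r^p_k\le r'_k$ for $k\in V$ and
\[
\sum_{k\in V}(r_k'-r_k^p)=\max_{T\subset V}\big(r'_T-\rho(T)\big),
\]
where $T$ may be empty. Give a strong user the common gain $r_k'-r_k^p$, and a weak served user the common gain $r_k'$. Layers of zero gain are omitted.

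Adding the weak users to a set increases $\rho$ by at most $2K\eps$ for large $P$. If there is at least one layer, \eqref{eq:feas} therefore shows that every layer satisfies
\begin{equation}\label{eq:height}
\ell_i\le1-\alpha+\theta-8K\eps+5K\eps+2K\eps\le1-\alpha+\theta-2\eps .
\end{equation}

{\em Step 2: Power.} The identity $\vv C\vv C^H=\vv G_V+\sigma^2\vv I$ gives $\|\HH_V\vv C^{-H}\|\le1$ and $\|\sigma\vv C^{-H}\|\le1$. Hence $\|\vv x_p\|^2\le\|\vv a\|^2=O(P^{\alpha-\eps})$. By \eqref{eq:levels}, the common signal has power $O(P^{1+\theta-\eps})$. The total power is at most $P^{1+\theta-\eps/2}$ for large $P$.

{\em Step 3: Decoding the common layers.} Outside an event of probability at most $\exp(-P^{\eps/2})$, we have $\|\vv e_k\|^2\le P^\eps/4$ and $|z_k[t]|^2\le P^\eps$ for all $t$. Assume these bounds. User $k$ inverts the convolution by least squares. By \eqref{eq:conv}, it obtains every common symbol with error
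\[
O\big(P^{(\alpha-\eps)/2}+P^{\eps/2}/\|\vv h_k\|\big).
\]
It decodes the first $i$ layers correctly if this error is below $A_i/4$. By \eqref{eq:height}, $A_i\ge6^{-K}P^{(\alpha+\eps)/2}$.

A strong user has $\|\vv h_k\|\ge\sigma P^{\eps/2}/2$. Its error is $O(P^{\alpha/2})$, so it decodes all layers.

A weak user with layer $i$ succeeds if $\|\vv h_k\|^2\ge P^{-(1+\theta-\ell_i)+3\eps}$. Given $\HH$, the density of $\vv h_k$ is at most $(\pi\sigma^2)^{-N}$. So this condition fails with probability at most $P^{-N(1-\alpha+\theta-\ell_i-3\eps)}$. Since $\ell_i\le r_{S_k}+5K\eps$, this proves \eqref{eq:weakerr}.

{\em Step 4: Decoding the private layer.} A strong user subtracts the common signal. We have $\HH_V^H\vv x_p=\vv C\vv a-\sigma^2\vv C^{-H}\vv a$, so what remains is
\[
(\vv C\vv a)_k-\sigma^2(\vv C^{-H}\vv a)_k+\sigma\vv e_k^H\vv x_p+z_k=(\vv C\vv a)_k+O(P^{\eps/2}).
\]
Distinct data values are at least $P^\eps$ apart modulo $\Delta_k$, so the data symbol is recovered. It carries at least $\log(P^\alpha C_{kk}^2)-3\eps\log P-2$ bits.

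{\em Step 5: Counting the rates.} The numbers $\log(P^\alpha C_{kk}^2)/\log P$ are the increments of $\rho$ along the chosen order. They form a vertex of the base polytope of the polymatroid, and every vertex arises from some order. The vector $\vv r^p$ is dominated by a convex combination of at most $K$ such vertices.

Use the corresponding orders in the corresponding fractions of the block, rounded down to multiples of $1/n$. This loses at most $K(1+2\eps)/n$ in multiplexing gain. The $N-1$ extra channel uses of the delay-diversity code lose at most $(N-1)r_k'/n$. Choose $n$ so that each loss is at most $\eps/2$. User $k$ then obtains multiplexing gain at least $r_k'-4\eps-o(1)\ge r_k$. \hfill$\blacksquare$

\section*{Appendix B: Proof of Proposition \ref{pro:virt}}

Let $\vv B=\hat{\vv B}+\nu\vv E$, where $\vv E$ has independent $\CN(0,1)$ entries. Consider a receiver that knows $\vv B$ and observes $\vv B^H\vv x[t]$ in unit white Gaussian noise. It multiplies its observation by $\vv q_k^H$ and adds noise of variance $1-\|\vv q_k\|^2$. The result is the output of a user with channel $\vv B\vv q_k$, and the receiver applies the decoder of User $k$ to it.

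This channel has law $\CN(\hat{\vv B}\vv q_k,\omega^2\vv I)$, where $\omega=\nu\|\vv q_k\|$ and $2\omega^2\le\sigma^2$. Since $\|\vv h-\hh_k\|^2\le2\|\vv h-\hat{\vv B}\vv q_k\|^2+2\sigma^2$, the ratio of its density to that of $\vv h_k$ is
\[
\Big(\frac\sigma\omega\Big)^{2N}\exp\Big(\frac{\|\vv h-\hh_k\|^2}{\sigma^2}-\frac{\|\vv h-\hat{\vv B}\vv q_k\|^2}{\omega^2}\Big)\le e^2\Big(\frac\sigma{c_0\nu}\Big)^{2N}.
\]
By the union bound, the receiver decodes all messages in $S$ with error probability at most $\eta$. Fano's inequality and the Gaussian entropy bound give
\[
(1-\eta)\sum_{k\in S}R_k\le1+\Ebb\log\det(\vv I+p\vv B^H\vv B).
\]
The claim follows from the concavity of $\log\det$ and $\Ebb\,\vv B^H\vv B=\hat{\vv B}^H\hat{\vv B}+N\nu^2\vv I$. \hfill$\blacksquare$

\section*{Appendix C: Proof of Lemma \ref{lem:mix}}

We prove the real version. If $\boldsymbol\zeta\in\mathbb R^m$ is $\mathcal N(\vv0,\vv A)$ given $\vv A$, then
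\begin{equation}\label{eq:real}
h(\boldsymbol\zeta)\ge\tfrac12\log\det(2\pi e\boldsymbol\Sigma)+\Ebb\log\det(\boldsymbol\Sigma^{-1}\boldsymbol\tau).
\end{equation}
The lemma follows, because the real covariance of a $\CN(\vv0,\vv A)$ vector is linear in $\vv A$ and has determinant $2^{-m}(\det\vv A)^2$.

After a linear change of variables, we may assume that $\boldsymbol\Sigma=\vv I$. Let $f$ be the density of $\boldsymbol\zeta$, which is positive everywhere, and let $\gamma$ be the standard Gaussian density. By Brenier's theorem \cite{Bre}, there is a convex function $\varphi$ on $\mathbb R^m$ such that $\nabla\varphi(\boldsymbol\zeta)$ is standard Gaussian. Let $\vv M\succeq0$ be the density of the absolutely continuous part of its distributional Hessian. By \cite{McC}, $f=\gamma(\nabla\varphi)\det\vv M$ almost everywhere. Taking logarithms and expectations gives
\begin{equation}\label{eq:MA}
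h(\boldsymbol\zeta)=\tfrac m2\log(2\pi e)-\Ebb\log\det\vv M(\boldsymbol\zeta).
\end{equation}

Fix a value of $\vv A$, and let $\gamma_{\vv A}$ be the $\mathcal N(\vv0,\vv A)$ density. Let $\chi\ge0$ be smooth with compact support. The singular part of the Hessian is positive semidefinite, and $\vv A\nabla\gamma_{\vv A}(\vv w)=-\vv w\gamma_{\vv A}(\vv w)$. Integration by parts therefore gives
\[
\int\chi\gamma_{\vv A}\Tr(\vv A\vv M)\,d\vv w\le\int\gamma_{\vv A}\big(\chi\,\vv w^T\nabla\varphi-\nabla\chi^T\vv A\nabla\varphi\big)\,d\vv w .
\]
The gradient $\nabla\varphi$ is square integrable under $\gamma_{\vv A}$. We may thus let $\chi$ increase to one with $\nabla\chi\to\vv0$ uniformly. Averaging over $\vv A$ and using the Cauchy--Schwarz inequality, we obtain
\[
\Ebb\Tr(\boldsymbol\tau\vv M)=\Ebb\Tr(\vv A\vv M)\le\Ebb\,\boldsymbol\zeta^T\nabla\varphi(\boldsymbol\zeta)\le m .
\]
The eigenvalues of $\boldsymbol\tau\vv M$ are nonnegative, so $\ln\det(\boldsymbol\tau\vv M)\le\Tr(\boldsymbol\tau\vv M)-m$. Hence $\Ebb\log\det\vv M\le-\Ebb\log\det\boldsymbol\tau$. With \eqref{eq:MA}, this proves \eqref{eq:real}. \hfill$\blacksquare$

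\section*{Appendix D: Proof of Proposition \ref{pro:probe}}

Let $\vv x_i\in\mathbb C^n$ be the sequence sent from antenna $i$, and put $\vv X=[\vv x_1,\dots,\vv x_N]$. This matrix takes finitely many values. For $\vv a\in\mathbb C^N$, write $\vv X_{\vv a}=\sum_ia_i^*\vv x_i$. The output of User $k$ is
\[
\vv y_k=\vv X_{\hh_k}+\sigma\vv X_{\vv e_k}+\vv z_k .
\]
Below, all vectors denoted by $\vv g$, $\vv z$ or $\vv w$, with any indices or primes, are standard complex Gaussian. They are independent of each other, of the $\vv e_k$, and of the messages. Put $\kappa=\log(1+\sigma^2p)$.

{\em Step 1: The probes.} For $l\ge1$, let $O_l=(\vv g_l,\vv v_l)$, where $\vv v_l=\sigma\vv X_{\vv g_l}+\vv z_l'$. Put $O^l=(O_1,\dots,O_l)$. The probes are independent and identically distributed given $\vv X$, and $\vv v_l$ has average power $1+\sigma^2p$. Hence
\begin{equation}\label{eq:cost}
I(\vv X;O^l)\le l\,n\kappa .
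\end{equation}
Define
\[
\vv T_l=\vv I_n+\sigma^2\sum_{i=1}^N\mathrm{Cov}(\vv x_i\mid O^l),\qquad\Phi_l=\Ebb\log\det\vv T_l .
\]
Then $\Phi_l\ge0$ for all $l$, and $\Phi_0\le n\kappa$. We claim that
\begin{equation}\label{eq:key}
I(\vv X;O_{l+1}\mid O^l)\ge2\Phi_{l+1}-\Phi_l .
\end{equation}

To prove this, condition on a value of $O^l$, and let $\bar{\vv X}=\vv X-\Ebb[\vv X\mid O^l]$. The vector $\boldsymbol\zeta=(\vv g_{l+1}^*,\ \sigma\bar{\vv X}\vv g_{l+1}^*+\vv z'_{l+1})$ is a one-to-one function of $O_{l+1}$. Given $\vv X$, it is $\CN(\vv0,\vv A)$ with
\[
\vv A=\begin{bmatrix}\vv I_N&\sigma\bar{\vv X}^H\\ \sigma\bar{\vv X}&\vv I_n+\sigma^2\bar{\vv X}\bar{\vv X}^H\end{bmatrix},\qquad\det\vv A=1 .
\]
Taking Schur complements gives $\det\Ebb\vv A=\det\vv T_l$ and $\det\Ebb[\vv A\mid\boldsymbol\zeta]=\det\vv T_{l+1}$. Also, $h(\boldsymbol\zeta\mid\vv X)=(N+n)\log\pi e$. Apply Lemma \ref{lem:mix} and average over $O^l$ to obtain \eqref{eq:key}.

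{\em Step 2: A Gaussian surrogate.} Fix $l$. For $k\in S$, define
\[
\vv u_k=\vv X_{\hh_k}+\vv z_k'',\qquad\tilde{\vv u}_k=\vv u_k+(\vv T_l-\vv I)^{1/2}\vv w_k .
\]
Given $O^l$, the vector $\tilde{\vv u}_k$ is $\vv X_{\hh_k}$ plus independent Gaussian noise of covariance $\vv T_l$. By Fano's inequality and the chain rule,
\begin{equation}\label{eq:fano}
(1-\eps_k)nR_k-1\le I(W_k;\vv y_k\mid\vv e_k)\le I(W_k;\tilde{\vv u}_k,O^l)+I(W_k;\vv y_k\mid\tilde{\vv u}_k,O^l,\vv e_k).
\end{equation}

We first bound the sum over $k$ of the first term. Given $O^l$, multiply every $\tilde{\vv u}_k$ by $\vv T_l^{-1/2}$. This produces $n$ uses of the MIMO channel $\HH_S^H$ with unit white noise and input $\vv T_l^{-1/2}\vv X$. The total variance of this input is $\sigma^{-2}\Tr(\vv I-\vv T_l^{-1})\le n\sigma^{-2}$. Hence
\[
I\big(\vv X;(\tilde{\vv u}_k)_{k\in S}\mid O^l\big)\le n\log\det(\vv I+\sigma^{-2}\vv G_S).
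\]
The messages are independent, so together with \eqref{eq:cost} this gives
\begin{equation}\label{eq:first}
\sum_{k\in S}I(W_k;\tilde{\vv u}_k,O^l)\le I\big(\vv X;(\tilde{\vv u}_k)_{k\in S},O^l\big)\le l\,n\kappa+n\log\det(\vv I+\sigma^{-2}\vv G_S).
\end{equation}

{\em Step 3: The true output adds little.} Now consider the last term in \eqref{eq:fano}. Given $O^l$, the vector $\vv y_k-\tilde{\vv u}_k-\sigma\Ebb[\vv X_{\vv e_k}\mid O^l,\vv e_k]$ has second-moment matrix $(\vv T_l-\vv I)+\vv I+\vv T_l=2\vv T_l$. Therefore
\begin{equation}\label{eq:up}
h(\vv y_k\mid\tilde{\vv u}_k,O^l,\vv e_k)\le n\log(2\pi e)+\Phi_l .
\end{equation}

For the other direction, let $\Omega=(W_k,\vv u_k,O^l,\vv e_k)$. The vector $\tilde{\vv u}_k$ is a function of $\Omega$ and the independent vector $\vv w_k$. Hence
\[
h(\vv y_k\mid W_k,\tilde{\vv u}_k,O^l,\vv e_k)\ge h(\vv y_k\mid\Omega)=n\log\pi e+I(\vv X;\vv y_k\mid\Omega).
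\]
Let $\vv v=\sigma\vv X_{\vv e_k}+\vv z'$. Since $\vv v-\vv y_k+\vv u_k=\vv z'-\vv z_k+\vv z_k''$, we have $I(\vv X;\vv v\mid\vv y_k,\Omega)\le n\log3$. It follows that
\[
I(\vv X;\vv y_k\mid\Omega)\ge I(\vv X;\vv v\mid\Omega)-n\log3 .
\]
The pair $(\vv e_k,\vv v)$ has the same joint law with $(\vv X,W_k,\vv u_k,O^l)$ as $O_{l+1}$ has. Moreover, $O_{l+1}$ is independent of $(W_k,\vv u_k,O^l)$ given $\vv X$. Thus
\[
I(\vv X;\vv v\mid\Omega)=I(\vv X;O_{l+1}\mid O^l)-\iota_{k,l},\qquad\iota_{k,l}:=I(W_k,\vv u_k;O_{l+1}\mid O^l).
\]
Combining the last three displays with \eqref{eq:key} and \eqref{eq:up}, we get
\begin{equation}\label{eq:second}
I(W_k;\vv y_k\mid\tilde{\vv u}_k,O^l,\vv e_k)\le n\log6+2(\Phi_l-\Phi_{l+1})+\iota_{k,l}.
\end{equation}

{\em Step 4: Averaging over the number of probes.} The last two terms of \eqref{eq:second} telescope over $l=0,\dots,L-1$. First, $\sum_l(\Phi_l-\Phi_{l+1})\le n\kappa$. Second,
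\[
\sum_{l=0}^{L-1}\iota_{k,l}=I(W_k,\vv u_k;O^L)\le I(W_k;O^L)+n\log(1+p\|\hh_k\|^2).
\]
By the independence of the messages and \eqref{eq:cost}, $\sum_{k\in S}I(W_k;O^L)\le Ln\kappa$.

Substitute \eqref{eq:first} and \eqref{eq:second} into the sum of \eqref{eq:fano} over $k\in S$. Average over $l$, and divide by $n$. The coefficient of $\kappa$ is $(L-1)/2+2s/L+1$, and the constant is $s\log6+s/n\le s\log12$. This is \eqref{eq:probe}. \hfill$\blacksquare$

\end{document}
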